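\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathrm{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal multivariate and functional classification\\
       using one distance per class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Many classifiers describe a point by one number per class, such as a
depth, a distance or a density. We ask whether this can be done without
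loss for all distributions. Function spaces carry no Lebesgue measure,
and small ball probabilities and kernel averages cannot replace it. We
show that the answer is nevertheless positive. In every separable metric
space each finite measure has a density at scale $t$, computed from that
measure and the metric alone, such that the ratio of any two densities
converges in measure to the Radon--Nikodym derivative as $t\to0$. This
yields a distance from a point to a class, and assigning each point to
the closest class is strongly universally consistent. In Hilbert space
such a density is obtained by matrix scaling. The resulting classifier
attains the minimax rate under H\"older smoothness, and replacing a
fraction $\varepsilon$ of the training data by arbitrary values adds only
$O(\varepsilon\log(1/\varepsilon))$ to its risk bound, in any dimension.
It can also be made affine invariant.
\end{abstract}


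\section{Introduction}
\label{sec:intro}

In supervised classification a new observation has to be assigned to one
of $G$ classes, each known through a training sample. An attractive
strategy is to look at the classes separately. One measures how well the
observation fits each class, and then compares the $G$ numbers. A class
can then be inspected, updated or added without refitting the others.
The maximum depth rule \citep{Liu1990,Ghosh2005} and the DD-classifier
\citep{Li2012} work in this way. \cite{Hubert2017} proposed to use a
robust and invariant {\it distance} from the point to each class, with
the aim of a nonparametric classifier for skewed multivariate and
functional data.

The question is how much is lost in this reduction. Rules based on a
global depth are known to be optimal mainly for elliptical classes, and
different distributions can even share the same halfspace depth
\citep{Nagy2021}. For absolutely continuous classes in $\RR^p$ nothing is
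lost if the $G$ numbers are the class densities. But this relies on
Lebesgue measure as a common yardstick, and functional data have no such
yardstick \citep{Delaigle2010}.

The usual substitute for a density is the probability of a small ball.
However, \cite{Preiss1981} found a Gaussian measure on Hilbert space for
which ratios of small ball probabilities do not recover the
Radon--Nikodym derivative, and \cite{Preiss2021} showed that the failure
can be uniform. \cite{Wang2026} recently characterized, in terms of the
spectrum, the Gaussian measures for which the differentiation theorem
holds. Among complete separable metric spaces it holds for all measures
only in those of sigma-finite Nagata dimension
\citep{Preiss1983,Kumari2024}. For the same reason the $k$-nearest
neighbor rule (kNN) can be inconsistent for functional data
\citep{Cerou2006}. One can of course count the data in a fixed sequence
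of partitions and appeal to martingale convergence, but this depends on
an arbitrary choice of coordinates and gives up invariance.

In this paper we show that neither a reference measure nor a condition
on the dimension is needed. In every separable metric space we attach to
each finite measure $M$ and each scale $t$ a function $q_M$, which
depends on $M$ and the metric only, such that
\[
  \frac{q_N(x)}{q_M(x)}\;\longrightarrow\;\frac{dN}{dM}(x)
  \qquad\mbox{in $(M+N)$-measure as } t\to0
\]
for {\it all} $M$ and $N$. One invariant distance per class is therefore
enough for Bayes-optimal classification. The map $M\mapsto q_M$ is not
linear. It is a form of maximum likelihood whose Euclidean versions are
classical, and we will credit these as we go. To our knowledge the
general limit theorem and its consequences are new.

Section~\ref{sec:hilbert} treats Hilbert space, where the construction is
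easy to compute, and Section~\ref{sec:metric} treats general metric
spaces. Section~\ref{sec:classifiers} reviews existing classifiers and
proves universal consistency. In Section~\ref{sec:robust} we obtain a
dimension-free risk bound under contamination, and the minimax rate.
Section~\ref{sec:functional} turns to Gaussian processes and to affine
invariance.


\section{Densities and distances in Hilbert space}
\label{sec:hilbert}

Throughout this section $\HH$ is a separable real Hilbert space, such as
$\RR^p$ or $L^2[0,1]$. The letters $M$ and $N$ denote finite Borel
measures. We write $|M|$ for the total mass, and $|M-N|$ for the total
variation norm. For arbitrary $M$ and $N$ we let
$dN/dM\in[0,\infty]$ be the ratio of their densities relative to $M+N$.

\subsection{Small balls and kernels}
\label{sec:kernels}

We first note that the failure of small balls cannot be repaired by a
better kernel. The example is of the same type as those used against kNN
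\citep[see][]{Cerou2006}.

\begin{proposition}
\label{prop:linear}
Let $\HH$ be infinite-dimensional, and let
$\kappa_n:[0,\infty)\to[0,\infty)$ be nonincreasing functions that are
positive near zero. Then there are a probability measure $M$ and a Borel
set $A$ such that
\begin{equation}
\label{eq:linear}
  \int_A\kappa_n(\norm{x-y})\,M(dy)\Big/\int\kappa_n(\norm{x-y})\,M(dy)
\end{equation}
does not converge to $1_A(x)$ in $M$-measure.
\end{proposition}

\begin{proof}
Suppose first that there are $\Lambda>1$ and $\delta>0$ with
$\kappa_n(1.1r)\leqslant\Lambda\kappa_n(1.4r)$ for all $r\leqslant\delta$
and all large $n$. Iterating gives
$\kappa_n(r)\leqslant\Lambda(\delta/r)^a\kappa_n(\delta)$ for
$r\leqslant\delta$, with $a=\log\Lambda/\log(14/11)$. Let $M$ be uniform
on a ball of diameter $\delta$ and finite dimension above $a$, and let
$A$ be half of that ball. The denominator of \eqref{eq:linear} is at most
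a constant times $\kappa_n(\delta)$ and the numerator is at least
$\kappa_n(\delta)/2$, so the ratio stays away from zero.

Otherwise let $M$ be the law of $\sum_iZ_i$, where the $Z_i$ are
independent and lie in mutually orthogonal subspaces. With probability
$4^{-i}$ we put $Z_i=0$, and else $Z_i$ is uniform on $m_i$ orthogonal
vectors of length $r_i$. Let $b_i$ be the smallest probability of a value
of $(Z_1,\ldots,Z_{i-1})$. We can successively choose $n_i>n_{i-1}$,
$r_i\leqslant r_{i-1}/4$ and then $m_i$ such that
\[
  \kappa_{n_i}(1.4r_i)+\kappa_{n_i}(0)/m_i
  \leqslant4^{-i}b_i\,\kappa_{n_i}(1.1r_i)\;.
\]
Let $A$ be the event that some $Z_i$ vanishes, so $M(A)\leqslant1/3$.
Take $x\notin A$ in the support of $M$. The points that share their first
$i-1$ components with $x$ and have $Z_i=0$ lie in $A$, are within
$1.1r_i$ of $x$, and have mass at least $4^{-i}b_i$. A point outside $A$
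either shares its $i$-th component with $x$, which has probability at
most $1/m_i$, or is at least $\sqrt2\,r_i$ away. So \eqref{eq:linear} is
at least $1/2$ for $n=n_i$.
\end{proof}

The problem is that a set of small mass can supply most of the neighbors
of most points. The next construction rules this out.

\subsection{The root density}
\label{sec:root}

Fix a scale $t>0$ and put $K(x,y)=\exp(-\norm{x-y}^2/t)$. This kernel is
positive definite. Let $\FF$ be its reproducing kernel Hilbert space,
with inner product $\ip{\cdot}{\cdot}_t$ and norm $\norm{\cdot}_t$.
Writing $k_x=K(x,\cdot)$ we have $f(x)=\ip{f}{k_x}_t$ and
$\norm{k_x}_t=1$, so each $f\in\FF$ is continuous and
$|f|\leqslant\norm{f}_t$.

A {\it root density} of $M\neq0$ is a Borel function
$\varphi:\HH\to(0,\infty)$ with
\begin{equation}
\label{eq:root}
  \varphi(x)=\int\frac{K(x,y)}{\varphi(y)}\,M(dy)
  \qquad\mbox{for all } x\in\HH\;.
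\end{equation}
We denote it by $\varphi_M$, suppressing $t$, and put $\varphi_0=0$. Its
square will play the role of a density.

Equation \eqref{eq:root} has a long history. In $\RR^p$ it describes the
penalized likelihood estimators of a root density of \cite{Good1971},
\cite{deMontricher1975} and \cite{Klonias1984}, see also
\cite{Kozdoba2024}. It is also the symmetric case of the matrix scaling
of \cite{Sinkhorn1964}. \cite{Feydy2019} and \cite{Lavenant2024} studied
it as the entropic transport of a measure to itself, and the latter used
it to map probability measures into the unit sphere of $\FF$.
\cite{Landa2023} used the scaling to estimate densities on manifolds. We
need the equation without compactness or moment conditions, so we derive
its properties directly.

\begin{theorem}
\label{theo:root}
Every finite measure $M\neq0$ has exactly one root density $\varphi_M$.
It belongs to $\FF$, and for all $f\in\FF$ and all $N$,
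\begin{itemize}[noitemsep,topsep=2pt]
\item[(i)] $\ip{\varphi_M}{f}_t=\int(f/\varphi_M)\,dM$, and in particular
           $\norm{\varphi_M}_t^2=|M|$;
\item[(ii)] $\int(f/\varphi_M)^2\,dM\leqslant\norm{f}_t^2$;
\item[(iii)] $\norm{\varphi_M-\varphi_N}_t^2\leqslant
           \int(\sqrt{dM}-\sqrt{dN})^2\leqslant|M-N|$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\varphi$ be any root density of $M$, and define
\begin{equation}
\label{eq:coupling}
  \nu=\frac{M}{\varphi}\;,\qquad
  W(dx,dy)=K(x,y)\,\nu(dx)\nu(dy)\;,\qquad
  \Pi_th(x)=\frac{1}{\varphi(x)}\int k_xh\,d\nu\;.
\end{equation}
By \eqref{eq:root} the symmetric measure $W$ has both marginals equal to
$M$, and $\Pi_th(x)$ is the conditional mean of $h(y)$ given $x$. If
$h\in L^2(M)$ vanishes outside a set $\{\varphi\geqslant c\}$ with $c>0$,
then $Uh=\int k_yh(y)\,\nu(dy)$ exists in $\FF$ and
\[
  \norm{Uh}_t^2=\iint h(x)h(y)\,dW\leqslant\int h^2\,dM\;.
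\]
Such $h$ are dense, so $U$ extends to a contraction from $L^2(M)$ to
$\FF$. Its adjoint is $U^*f=f/\varphi$, which gives (ii). For every
$h\in L^2(M)$ we obtain
$Uh(x)=\int h\,U^*k_x\,dM=\varphi(x)\Pi_th(x)$. Hence $\varphi=U1\in\FF$,
which gives (i), and
\begin{equation}
\label{eq:psd}
  \Pi_t=U^*U\;,\qquad 0\leqslant\Pi_t\leqslant I\quad\mbox{on } L^2(M)\;.
\end{equation}
For nonzero $M$ and $N$, property (i) expresses
$\ip{\varphi_M}{\varphi_N}_t$ in two ways. Taking their geometric mean,
the Cauchy--Schwarz inequality yields
\[
  \ip{\varphi_M}{\varphi_N}_t=
  \Big(\int\frac{\varphi_N}{\varphi_M}\,dM
       \int\frac{\varphi_M}{\varphi_N}\,dN\Big)^{1/2}
  \geqslant\int\sqrt{dM\,dN}\;.
\]
This proves (iii), and with $N=M$ it proves uniqueness.

For existence, first let $M$ have bounded support. The functional
$\norm{f}_t^2-2\int\log f\,dM$ on $\{f\in\FF;\,f\geqslant0\ M\mbox{-a.e.}\}$
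is convex, lower semicontinuous, coercive, and finite at each $k_z$. It
thus has a minimizer $\varphi$, which is positive $M$-a.e. Its right
derivative in the direction $k_z$ is nonnegative, so by monotone
convergence $\varphi(z)\geqslant\int(k_z/\varphi)\,dM$ for all $z$. Hence
$\varphi$ is positive, and bounded away from zero on the support. The
direction $-k_z$ is then admissible as well, and \eqref{eq:root} follows.

For general $M$ let $\varphi_j$ be the root density of its restriction to
the centered ball $B_j$ of radius $j$. By (iii) the $\varphi_j$ converge
in $\FF$ to some $\varphi\geqslant0$. By (ii) the functions
$1_{B_j}k_z/\varphi_j$ are bounded in $L^2(M)$. Therefore $\varphi>0$
$M$-a.e., and these functions converge in $L^1(M)$ to $k_z/\varphi$. This
gives \eqref{eq:root}.
\end{proof}

By uniqueness, $\varphi_M^2$ obeys the usual rules for a density. It is
equivariant under isometries, $\varphi_{cM}^2=c\,\varphi_M^2$, and on an
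orthogonal sum of two spaces
$\varphi_{M\otimes N}(x,y)=\varphi_M(x)\varphi_N(y)$. For $|M|\leqslant1$
we have $\varphi_M\leqslant1$, and we define the distance of $x$ to $M$
as
\begin{equation}
\label{eq:dist}
  \dist(x;M)=\sqrt{-t\log\varphi_M(x)}\;.
\end{equation}
For a unit mass at $y$ this is $\norm{x-y}$. In general
$\dist(x;M)^2-\norm{x}^2$ is concave by \eqref{eq:root}. So the squared
distance is an infimum of functions $\norm{x-z}^2+c$ with $c\geqslant0$,
and the distance is 1-Lipschitz. It shares these properties with the
distance to a measure of \cite{Chazal2011}. No symmetry or convexity of
the class is assumed.

The following lemma says that an approximate solution of \eqref{eq:root}
is close to the exact one, with no loss depending on $t$ or the
dimension.

\begin{lemma}
\label{lem:residual}
Let $N\neq0$, let $r>0$ $N$-a.e., and suppose that $\psi\in\FF$ satisfies
$\ip{\psi}{f}_t=\int(f/r)\,dN$ for all $f\in\FF$. Then
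\[
  \norm{\psi-\varphi_N}_t^2\leqslant\int\big(\sqrt{\psi/r}-1\big)^2dN\;.
\]
\end{lemma}

\begin{proof}
We have $\psi\geqslant0$ and $\norm{\psi}_t^2=\int(\psi/r)\,dN$. The inner
product $\ip{\psi}{\varphi_N}_t$ equals both $\int(\varphi_N/r)\,dN$ and
$\int(\psi/\varphi_N)\,dN$, so it is at least $\int\sqrt{\psi/r}\,dN$.
Now expand the square.
\end{proof}

The lemma also tells us how to compute $\varphi_M$ when $M$ puts mass
$1/n$ on each of at most $n$ data points. Following \cite{Knight2014},
start from $r_0=1$ and iterate
\[
  \psi_j=\int\frac{k_y}{r_j(y)}\,M(dy)\;,\qquad r_{j+1}=\sqrt{r_j\psi_j}
\]
at the data points. Each step takes $O(n^2)$ operations on the kernel
matrix. Put $z_j=\psi_j/r_j$. Then $\int z_j\,dM\leqslant|M|$. This is
clear for $j=0$, and for $j+1$ it follows from
$2(z_j(x)z_j(y))^{-1/2}\leqslant z_j(x)^{-1}+z_j(y)^{-1}$. Since
$\log z\leqslant z-1-(\sqrt z-1)^2$ we obtain
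$\int(\sqrt{z_j}-1)^2dM\leqslant2\int\log(r_j/r_{j+1})\,dM$. The right
side telescopes, as in \cite{Altschuler2017}, and
$r_{j+1}^2\geqslant1/n$ at the data points. So one of the first $T$
iterates satisfies $\norm{\psi_j-\varphi_M}_t^2\leqslant(\log n)/T$.

\subsection{Differentiation of measures}
\label{sec:diff}

We will use the following form of the argument of \cite{Stone1977}. His
geometric constant is replaced by 1 because both marginals are equal.

\begin{lemma}
\label{lem:stone}
Let $M$ be a finite measure on a separable metric space $(E,d)$. Let
$W_t$ be measures on $E\times E$ with both marginals $M$, such that
$W_t\{d(x,y)>\delta\}\to0$ as $t\to0$ for each $\delta>0$. Denote by
$\Pi_th(x)$ the conditional mean of $h(y)$ given $x$. Then
$\Pi_th\to h$ in $L^a(M)$ for all $h\in L^a(M)$ and $1\leqslant a<\infty$.
\end{lemma}

\begin{proof}
For bounded Lipschitz $h$ we have
$\int|\Pi_th-h|^adM\leqslant\iint|h(x)-h(y)|^adW_t\to0$. These functions
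are dense, and each $\Pi_t$ is a contraction of $L^a(M)$.
\end{proof}

Let $\nu$ be as in \eqref{eq:coupling}. On a Borel set $A$ of diameter at
most $\delta$, equation \eqref{eq:root} gives
$\varphi_M\geqslant e^{-\delta^2/t}\nu(A)$. Integrating $\varphi_M$ and
$1/\varphi_M$ over $A$ against $\nu$ yields
\begin{equation}
\label{eq:cell}
  \nu(A)^2\leqslant e^{\delta^2/t}M(A)\qquad\mbox{and}\qquad
  \int_A\varphi_M^{-2}\,dM\leqslant e^{\delta^2/t}\;.
\end{equation}

\begin{theorem}
\label{theo:diff}
Let $M$ and $N$ be any nonzero finite measures on $\HH$. Then
\[
  \varphi_N^2/\varphi_M^2\to dN/dM\qquad
  \mbox{in $(M+N)$-measure as } t\to0\;.
\]
If $N=h^2M$ with $h\geqslant0$ then the convergence holds in $L^1(M)$,
and with $\Pi_t$ the operator of $M$,
\begin{equation}
\label{eq:bias}
  \norm{\varphi_N/\varphi_M-h}_{L^2(M)}\leqslant
  2\,\norm{\Pi_th-h}_{L^2(M)}\;\to\;0\;.
\end{equation}
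\end{theorem}

\begin{proof}
Let $N=h^2M$. Lemma~\ref{lem:residual} applies with $r=h\varphi_M$ and
$\psi=Uh=\varphi_M\Pi_th$, and gives
\[
  \norm{\psi-\varphi_N}_t^2\leqslant
  \int h\big(\sqrt{\Pi_th}-\sqrt h\big)^2dM
  \leqslant\int(\Pi_th-h)^2\,dM\;.
\]
By Theorem~\ref{theo:root}(ii) the left side is at least
$\int(\Pi_th-\varphi_N/\varphi_M)^2dM$. The inequality in \eqref{eq:bias}
now follows from the triangle inequality.

For the limit we verify the condition of Lemma~\ref{lem:stone}. Given
$\delta,\theta>0$, by separability there is a union $F$ of $J<\infty$
Borel sets of diameter at most $\delta$ with $M(F^c)\leqslant\theta$. By
\eqref{eq:cell},
\[
  W\{\norm{x-y}>2\delta\}\leqslant2\theta+e^{-4\delta^2/t}\nu(F)^2
  \leqslant2\theta+J^2|M|\,e^{-3\delta^2/t}\;.
\]
Let $t\to0$ and then $\theta\to0$. This proves \eqref{eq:bias}, and
squaring gives convergence in $L^1(M)$. For arbitrary $M$ and $N$, apply
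this to each of them relative to $M+N$ and divide. The function
$\varphi_{M+N}$ cancels.
\end{proof}

Note that the pooled measure $M+N$ appears only in the proof. The two
densities are computed separately, each in ignorance of the other
measure, and $M$ and $N$ may be mutually singular.


\section{A density in general metric spaces}
\label{sec:metric}

Curves are also compared by other distances, such as the supremum
distance, for which $K$ is not positive definite. We now give a second
construction that works in any separable metric space $(E,d)$.

Let $\KK$ be the set of all functions $k:E\to[0,1]$ with
\begin{equation}
\label{eq:bumps}
  k(x)\leqslant e^{d(x,y)/t}k(y)\qquad\mbox{and}\qquad
  k(x)k(y)\leqslant e^{-d(x,y)/t}
\end{equation}
for all $x,y$. It contains the bumps $e^{-d(\cdot,z)/t}$. Its other
nonzero members are such bumps centered at points that could be added to
$E$ \citep{Katetov1988}. All members are $(1/t)$-Lipschitz, so $\KK$ is
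compact and metrizable under pointwise convergence. For a finite measure
$\Gamma$ on $\KK$ we denote the mixture $\int k\,\Gamma(dk)$ by
$q_\Gamma$. It satisfies the first inequality of \eqref{eq:bumps}, so it
is either zero or everywhere positive. We call $\Gamma$ {\it optimal} for
$M\neq0$ if $|\Gamma|=|M|$, $q_\Gamma>0$ and
\begin{equation}
\label{eq:optimal}
  \int(k/q_\Gamma)\,dM\leqslant1\qquad\mbox{for all } k\in\KK\;.
\end{equation}
Integrating over $k$ then gives
\begin{equation}
\label{eq:numeraire}
  \int(q_{\Gamma'}/q_\Gamma)\,dM\leqslant|\Gamma'|
  \qquad\mbox{for every } \Gamma'.
\end{equation}
Condition \eqref{eq:optimal} is the familiar first order condition of the
maximum likelihood estimator of a mixture \citep{Kiefer1956,Lindsay1983}
and of rate distortion theory \citep{Csiszar1974}. Here the bumps are not
normalized by any reference measure.

\begin{lemma}
\label{lem:mixture}
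Every finite $M\neq0$ has an optimal $\Gamma$, and the values of
$q_\Gamma$ on $\supp M$ are unique. If $M_n\to M$ and $\Gamma_n\to\Gamma$
weakly, with $\Gamma_n$ optimal for $M_n$, then $\Gamma$ is optimal for
$M$.
\end{lemma}

\begin{proof}
We start with the last claim. For $c>0$ the functions
$k/(q_{\Gamma_n}+c)$ are uniformly bounded, uniformly Lipschitz and
pointwise convergent. Since weak convergence on a separable space is
uniform over such families, $\int k/(q_\Gamma+c)\,dM\leqslant1$. Letting
$c\to0$ gives $q_\Gamma>0$ and \eqref{eq:optimal}.

If $M$ has finite support, maximize $\int\log q_\Gamma\,dM$ over the
compact set $\{|\Gamma|=|M|\}$. Differentiating towards a point mass at
$k$ gives \eqref{eq:optimal}. Such $M$ are weakly dense, so existence
follows by compactness. If $w$ is the ratio of two optimal mixtures then
$\int(w+1/w-2)\,dM\leqslant0$ by \eqref{eq:numeraire}, so $w=1$ on the
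support.
\end{proof}

We extend these values in the smallest possible way, and define
\begin{equation}
\label{eq:qM}
  q_M(x)=\sup_{y\in\supp M}q_\Gamma(y)\,e^{-d(x,y)/t}\;,\qquad
  \dist(x;M)=-t\log q_M(x)\;,
\end{equation}
with $q_0=0$. For every optimal $\Gamma$,
\begin{equation}
\label{eq:sandwich}
  e^{-2d(x,\,\supp M)/t}\,q_\Gamma(x)\leqslant q_M(x)
  \leqslant q_\Gamma(x)\;.
\end{equation}
The same extension formula shows that each function satisfying
\eqref{eq:bumps} on $\supp M$ is the restriction of a member of $\KK$.
Therefore $q_M(x)$ does not depend on the surrounding space. It depends
only on $M$ and on the distances within $\supp M\cup\{x\}$. For a sample
$x_1,\ldots,x_n$ we obtain
\[
  \dist(x;M)=\min_i\,\{d(x,x_i)+b_i\}\;,
\]
a nearest neighbor distance with offsets $b_i\geqslant0$ that are
determined by the distance matrix of that sample.

\begin{theorem}
\label{theo:metric}
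Let $M$ and $N$ be any nonzero finite measures on a separable metric
space. Then
\[
  q_N/q_M\to dN/dM\qquad\mbox{in $(M+N)$-measure as } t\to0\;,
\]
and the convergence holds in $L^1(M)$ if $N$ is absolutely continuous
with respect to $M$.
\end{theorem}

\begin{proof}
As before it suffices to treat $N=hM$ with $h\in L^1(M)$. Let $\Gamma$ be
optimal for $M$ and put $\lambda=M/q_\Gamma$. The function
$k\mapsto\int k\,d\lambda$ is at most 1 and has $\Gamma$-integral
$|M|=|\Gamma|$, so it equals 1 $\Gamma$-a.e. Hence
\[
  W_t(dx,dy)=\Big(\int k(x)k(y)\,\Gamma(dk)\Big)\lambda(dx)\lambda(dy)
\]
has both marginals $M$. Taking $k=e^{-d(\cdot,z)/t}$ in
\eqref{eq:optimal} shows that $\lambda(A)\leqslant e^{\delta/t}$ if $A$
has diameter at most $\delta$. With $F$, $J$ and $\theta$ as in the proof
of Theorem~\ref{theo:diff}, the second inequality of \eqref{eq:bumps}
gives
\[
  W_t\{d(x,y)>3\delta\}\leqslant2\theta+J^2|M|\,e^{-\delta/t}\;.
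\]
So $e_t=\norm{\Pi_th-h}_{L^1(M)}\to0$ by Lemma~\ref{lem:stone}.

The key observation is that $q_\Gamma\Pi_th$ is itself a mixture. Its
mixing measure is $(\int kh\,d\lambda)\,\Gamma(dk)$, which has mass $|N|$.
Let $\Gamma'$ be optimal for $N$ and put $w=q_{\Gamma'}/q_\Gamma$ and
$v=\sqrt{h\,\Pi_th}$. Applying \eqref{eq:numeraire} to $M$ and to $N$
yields
\[
  \int w\,dM\leqslant|N|\qquad\mbox{and}\qquad
  \int\frac{v^2}{w}\,dM\leqslant|N|\;.
\]
Since $\int\Pi_th\,dM=\int h\,dM=|N|$ it follows that
\[
  \int\frac{(w-v)^2}{w}\,dM\leqslant2|N|-2\int v\,dM
  =\int\big(\sqrt{\Pi_th}-\sqrt h\big)^2dM\leqslant e_t\;.
\]
By the Cauchy--Schwarz inequality and $|v-h|\leqslant|\Pi_th-h|$,
\begin{equation}
\label{eq:metricbias}
  \norm{q_{\Gamma'}/q_M-h}_{L^1(M)}\leqslant\sqrt{|N|\,e_t}+e_t
\end{equation}
for every $\Gamma'$ that is optimal for $N$. Replacing $q_{\Gamma'}$ by
$q_N$ changes nothing on $\supp N$. Elsewhere $h=0$ $M$-a.e., so by
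\eqref{eq:sandwich} the replacement can only lower the left side.
\end{proof}


\section{Classifiers}
\label{sec:classifiers}

Let $(X,Y)$ be a random pair with $Y\in\{1,\ldots,G\}$, where each class
has positive probability. Denote the law of $X$ by $\mu$, and put
\[
  M_g(A)=P(X\in A,\,Y=g)\;,\qquad \eta_g=dM_g/d\mu\;.
\]
The risk of a classifier $c$ is $R(c)=P(c(X)\neq Y)$. Its smallest value
$R^*$, the Bayes risk, is attained by maximizing $\eta_g$. The training
data are $n$ independent copies $(X_i,Y_i)$. A rule $c_n$ is
{\it strongly universally consistent} if $R(c_n)\to R^*$ almost surely
for every distribution of $(X,Y)$.

\subsection{Existing methods}
\label{sec:existing}

For rules that use one number per class, \cite{Ghosh2005} and
\cite{Li2012} obtained consistency in elliptical models.
\cite{Dutta2016} and \cite{Pokotylo2019} covered more general densities
on $\RR^p$ by localizing the depth or replacing it by a kernel density
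estimate. For functional data \cite{Dai2017} multiplied the densities of
principal component scores, assuming common eigenfunctions and
independent scores. \cite{Baillo2011} proved consistency of kNN for a
family of Gaussian processes.

Universally consistent classifiers for functional data are known, but
they are of a different kind. \cite{Biau2005} apply kNN to coefficients
in a fixed basis. \cite{Hanneke2021} and \cite{Gyorfi2021} cover all
separable metric spaces by voting in Voronoi cells built from the pooled
sample. These rules do not provide an intrinsic distance from a point to
a class.

\subsection{Classification by minimal distance}
\label{sec:mindist}

Let $\hat M_g=n^{-1}\sum_i1\{Y_i=g\}\,\delta_{X_i}$. As in
\cite{Hubert2017} we map $x$ to the vector
\begin{equation}
\label{eq:transform}
  \big(\dist(x;\hat M_1),\ldots,\dist(x;\hat M_G)\big)\;.
\end{equation}
Here we use \eqref{eq:dist} in Hilbert space, or \eqref{eq:qM} in any
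separable metric space. The {\it MinDist} rule $c_t$ picks the smallest
coordinate, with ties going to the smallest index. The prior
probabilities enter through the masses $|\hat M_g|$. Apart from $n$, the
classes share only the scale $t$.

If a classifier $c$ maximizes scores $f_g$ then
\begin{equation}
\label{eq:plugin}
  R(c)-R^*\leqslant\sum_g\int\min(|f_g-\eta_g|,1)\,d\mu\;,
\end{equation}
because $\eta_a-\eta_b\leqslant|f_a-\eta_a|+|f_b-\eta_b|$ when
$f_b\geqslant f_a$. For $c_t$ we may take
$f_g=\varphi_{\hat M_g}^2/\varphi_\mu^2$ or $f_g=q_{\hat M_g}/q_\mu$,
since the unknown denominator is common to all classes.

In Hilbert space the sampling error is governed by
\[
  V_g=\int\varphi_{M_g}^{-2}\,dM_g\;.
\]
This is an effective number of cells. Indeed, if $M_g$ is carried by $J$
sets of diameter at most $\sqrt t$ then $V_g\leqslant eJ$ by
\eqref{eq:cell}.

\begin{lemma}
\label{lem:sampling}
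For fixed $t$ we have
$\EE\norm{\varphi_{\hat M_g}-\varphi_{M_g}}_t^2\leqslant V_g/n$. Even if
$V_g=\infty$, the norm tends to zero almost surely.
\end{lemma}

\begin{proof}
Write $\varphi$ and $\hat\varphi$ for the two root densities, and put
$\hat\psi=\int k_y\,\varphi(y)^{-1}\hat M_g(dy)$. By
Theorem~\ref{theo:root}(i),
\[
  \ip{\hat\varphi-\hat\psi}{\hat\varphi-\varphi}_t=
  \int\Big(\frac1{\hat\varphi}-\frac1\varphi\Big)
  (\hat\varphi-\varphi)\,d\hat M_g\leqslant0\;,
\]
which implies
$\norm{\hat\varphi-\varphi}_t\leqslant\norm{\hat\psi-\varphi}_t$. If
$V_g<\infty$ then $\hat\psi$ is an average of $n$ i.i.d.\ elements of
$\FF$ with mean $\varphi$ and second moment $V_g$. This gives the bound,
and the strong law of large numbers gives the convergence. In general,
apply this to the restrictions of $M_g$ and $\hat M_g$ to a large ball
$B$, on which the root density is bounded away from zero. By
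Theorem~\ref{theo:root}(iii) we obtain
$\limsup\norm{\hat\varphi-\varphi}_t\leqslant2M_g(B^c)^{1/2}$, which is
arbitrarily small.
\end{proof}

To choose the scale we compute $c_t$ from the first half of the sample
for $t=2^j$ with $|j|\leqslant n$. We keep the one that makes the fewest
errors on the second half.

\begin{theorem}
\label{theo:consistent}
With this choice of $t$, the MinDist rule based on \eqref{eq:dist} is
strongly universally consistent in every separable Hilbert space. The
rule based on \eqref{eq:qM} is strongly universally consistent in every
separable metric space.
\end{theorem}

\begin{proof}
By Hoeffding's inequality and the Borel--Cantelli lemma, the largest gap
between the validation error and the risk of the $2n+1$ candidates tends
to zero almost surely. It thus suffices to bound
$\limsup_nR(c_t)-R^*$, for each fixed $t$, by a number that tends to zero
with $t$.

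In Hilbert space, Lemma~\ref{lem:sampling} and
Theorem~\ref{theo:root}(ii) show that
$\varphi_{\hat M_g}/\varphi_\mu\to\varphi_{M_g}/\varphi_\mu$ in
$L^2(\mu)$. Now use \eqref{eq:plugin} and Theorem~\ref{theo:diff}.

In a metric space, $\hat M_g\to M_g$ weakly almost surely. By
Lemma~\ref{lem:mixture}, every subsequence has a further subsequence
along which optimal mixing measures for $\hat M_g$ converge to some
$\Gamma'$ that is optimal for $M_g$. By \eqref{eq:sandwich} we then have
$q_{\hat M_g}\to q_{\Gamma'}$ on $\supp M_g$. Outside this set
$\limsup q_{\hat M_g}\leqslant q_{\Gamma'}$ and $\eta_g=0$ $\mu$-a.e. By
Fatou's lemma the upper limit of the $g$-th term of \eqref{eq:plugin} is
at most $\norm{q_{\Gamma'}/q_\mu-\eta_g}_{L^1(\mu)}$. The bound
\eqref{eq:metricbias} on this quantity does not depend on $\Gamma'$ and
tends to zero with $t$.
\end{proof}

So the transform \eqref{eq:transform} asymptotically loses no
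information about the label, and no second classifier in distance space
is required.


\section{Robustness and rates of convergence}
\label{sec:robust}

We now return to Hilbert space. Theorem~\ref{theo:root}(iii) shows that
replacing a fraction $\varepsilon$ of the data moves a root density by at
most $\sqrt{2\varepsilon}$, wherever the outliers are placed. The average
relative change is much smaller.

\begin{lemma}
\label{lem:tv}
Let $0<|M|\leqslant1$ and $\tau=|M-N|$. Then for every integer
$m\geqslant1$,
\[
  \int|\varphi_N/\varphi_M-1|\,dM\leqslant2m\tau+2^{-m}\sqrt\tau\;.
\]
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Otherwise put $w=\varphi_N/\varphi_M$ and
$u=w-1$. Theorem~\ref{theo:root}(ii) and (iii) give
\begin{equation}
\label{eq:twoL2}
  \int u^2\,dM\leqslant\tau\qquad\mbox{and}\qquad
  \int(u/w)^2\,dN\leqslant\tau\;.
\end{equation}
For a finite signed measure $S$ let
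$TS(x)=\varphi_M(x)^{-1}\int(k_x/\varphi_M)\,dS$. By \eqref{eq:root} we
have $\norm{TS}_{L^1(M)}\leqslant|S|$. Also $TM=1$, $T(uM)=\Pi_tu$ and
$T(N/w)=w$. Write $M=L+M'$ and $N=L+N'$ with $L=M\wedge N$, so that
$|M'|+|N'|=\tau$. Using $1/w=1-u/w=1-u+u^2/w$ we find
\[
  u+\Pi_tu=TS\qquad\mbox{with}\qquad
  S=\frac{u^2}{w}\,L+\Big(1-\frac uw\Big)N'-(1-u)M'\;.
\]
By \eqref{eq:twoL2} and the Cauchy--Schwarz inequality,
\[
  |S|\leqslant2\tau+\sqrt\tau\,\big(|M'|^{1/2}+|N'|^{1/2}\big)
  \leqslant4\tau\;.
\]
The operator $Q=(I-\Pi_t)/2$ has norm at most 1 on $L^1(M)$, and by
\eqref{eq:psd} at most $1/2$ on $L^2(M)$. Iterating $u=\frac12TS+Qu$
gives
\[
  u=\frac12\sum_{j<m}Q^jTS+Q^mu\;.
\]
In $L^1(M)$ the first term has norm at most $2m\tau$ and the second at
most $2^{-m}\sqrt\tau$.
\end{proof}

Suppose that after seeing the sample an adversary replaces up to
$\varepsilon n$ pairs $(X_i,Y_i)$ by arbitrary pairs. This covers both
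outliers and mislabeling. Let $\tilde c_t$ be the {\it MinDist} rule
computed from the altered sample.

\begin{theorem}
\label{theo:risk}
There is an absolute constant $C$ such that for every separable Hilbert
space, every distribution of $(X,Y)$, and all $n$, $t>0$ and
$0\leqslant\varepsilon\leqslant1$,
\[
  \EE\,\sup R(\tilde c_t)-R^*\leqslant C\sum_{g=1}^G\left(
  \norm{\Pi_t\sqrt{\eta_g}-\sqrt{\eta_g}}_{L^2(\mu)}
  +\sqrt{\frac{V_g}{n}}+\varepsilon\log\frac e\varepsilon\right).
\]
Here the supremum is over all altered samples, and $\Pi_t$ is the
operator of $\mu$.
\end{theorem}

\begin{proof}
We bound the $g$-th term of \eqref{eq:plugin}. Drop the index $g$, and
let $\varphi$, $\hat\varphi$ and $\tilde\varphi$ be the root densities of
$M$, $\hat M$ and the altered empirical measure $\tilde M$. Put
\[
  h=\sqrt\eta\;,\qquad f=\varphi/\varphi_\mu\;,\qquad
  \tilde f=\tilde\varphi/\varphi_\mu\;,\qquad w=\tilde\varphi/\varphi\;.
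\]
The numbers $a=\norm{f-h}_{L^2(\mu)}$,
$b=\norm{\tilde\varphi-\varphi}_t$ and
$\Delta=\norm{\hat\varphi-\varphi}_t$ are all at most 2. Since
$|\tilde M-\hat M|\leqslant2\varepsilon$ we have
$b\leqslant\Delta+\sqrt{2\varepsilon}$, so
$b^2\leqslant4\Delta+4\varepsilon$. By Theorem~\ref{theo:root}(ii), both
$\norm{\tilde f-f}_{L^2(\mu)}$ and $\norm{w-1}_{L^2(M)}$ are at most $b$.

Distinguishing the cases $f\leqslant2h$ and $f>2h$ shows that
\[
  h|\tilde f-f|\leqslant2h^2|w-1|+|f-h|\,|\tilde f-f|\;.
\]
We insert this in
$|\tilde f^2-h^2|\leqslant(\tilde f-h)^2+2h|f-h|+2h|\tilde f-f|$ and
integrate. With $\ell(z)=\min(|z|,1)$ we have
$|z|\leqslant\ell(z)+z^2$, and therefore
\begin{equation}
\label{eq:step1}
  \int|\tilde f^2-\eta|\,d\mu\leqslant12a+5b^2+4\int\ell(w-1)\,dM\;.
\end{equation}

Replacing $M$ by $\hat M$ in the last integral costs at most
\[
  Z=\sup_{\norm{\psi}_t\leqslant2}\int\ell(\psi/\varphi)\,d(M-\hat M)\;.
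\]
The function $\ell$ is 1-Lipschitz and vanishes at zero. By
symmetrization and the contraction principle
\citep[Theorem~4.12]{Ledoux1991}, with independent random signs
$\sigma_i$,
\[
  \EE Z\leqslant\frac8n\,\EE\,\Big\lVert\sum_i\sigma_i1\{Y_i=g\}
  \frac{k_{X_i}}{\varphi(X_i)}\Big\rVert_t\leqslant8\sqrt{V/n}\;.
\]
Next, $\ell(y/z-1)\leqslant2|y-1|+2|z-1|$ for $y\geqslant0$ and $z>0$, as
is seen from the cases $z\geqslant1/2$ and $z<1/2$. Hence
\[
  \int\ell(w-1)\,d\hat M\leqslant
  2\int\Big|\frac{\tilde\varphi}{\hat\varphi}-1\Big|\,d\hat M
  +2\int\Big|\frac{\varphi}{\hat\varphi}-1\Big|\,d\hat M
  \leqslant C\varepsilon\log\frac e\varepsilon+2\Delta\;.
\]
Here we used Lemma~\ref{lem:tv} with
$m=\lceil\log_2(e/\varepsilon)\rceil$ for the first integral, and
Theorem~\ref{theo:root}(ii) for the second. So \eqref{eq:step1} is at
most $C(a+\Delta+Z+\varepsilon\log(e/\varepsilon))$, which depends on the
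clean sample only. Take expectations, and apply \eqref{eq:bias} and
Lemma~\ref{lem:sampling}.
\end{proof}

Heavy tails can make $V_g$ infinite, but this does no harm. Choose a
compact set $F$ with $\mu(F^c)\leqslant\theta$. The sample can be obtained
from a sample of the conditional law given $X\in F$ by altering at most
$2\theta n$ pairs, with probability tending to 1. The $V_g$ of that law
are finite, and excess risks under the two laws differ by at most
$2\theta$. Letting $\theta\to0$ at the end shows that for every
distribution
\[
  \limsup_{t\to0}\;\limsup_{n\to\infty}\;\EE\,\sup R(\tilde c_t)
  \leqslant R^*+CG\,\varepsilon\log(e/\varepsilon)\;.
\]
No classifier can improve the order $\varepsilon$. If $X$ is constant,
$G=2$ and $P(Y=1)=(1\pm\varepsilon)/2$, then relabeling about
$\varepsilon n/2$ points turns both cases into fair coin tosses, whereas
the wrong decision costs $\varepsilon$.

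For rates we need a notion of dimension. Call a set $S\subset\HH$
{\it $p$-dimensional} if there is a constant $A$ such that, for
$0<r\leqslant r'$, each subset of diameter at most $r'$ contains at most
$A(r'/r)^p$ points at mutual distances of at least $r$. Examples are
subsets of $\RR^p$ and compact smooth $p$-dimensional manifolds of curves.

\begin{corollary}
\label{cor:rate}
Let $\mu$ be carried by a $p$-dimensional set of diameter at most 1, on
which $|\sqrt{\eta_g(x)}-\sqrt{\eta_g(y)}|\leqslant L\norm{x-y}^\beta$
for all $g$, where $0<\beta\leqslant1$. For $t=n^{-2/(2\beta+p)}$,
\[
  \EE\,\sup R(\tilde c_t)-R^*\leqslant
  C\big(n^{-\beta/(2\beta+p)}+\varepsilon\log(e/\varepsilon)\big)\;,
\]
where $C$ depends only on $A$, $p$, $L$ and $G$.
\end{corollary}

\begin{proof}
Take a maximal subset with mutual distances of at least $\sqrt t/2$. Its
Voronoi cells $A_i$ have diameter at most $\sqrt t$ and there are at most
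$Ct^{-p/2}$ of them, so $V_g\leqslant Ct^{-p/2}$. Let $c_{ij}$ be the
supremum of $K(x,y)\norm{x-y}^2/t$ over $A_i\times A_j$. For each
$m\geqslant1$ at most $Cm^p$ cells come within $m\sqrt t$ of a given
cell, so $\sum_jc_{ij}\leqslant C$. With $\nu$ and $W$ those of $\mu$,
inequality \eqref{eq:cell} gives
\[
  \iint\norm{x-y}^2\,dW\leqslant t\sum_{i,j}c_{ij}\,\nu(A_i)\nu(A_j)
  \leqslant et\sum_{i,j}c_{ij}\,\frac{\mu(A_i)+\mu(A_j)}{2}
  \leqslant Ct\;.
\]
By Jensen's inequality the first term in Theorem~\ref{theo:risk} is at
most $L(Ct)^{\beta/2}$. Now substitute $t$.
\end{proof}

The rate $n^{-\beta/(2\beta+p)}$ is minimax already for two classes on a
cube in $\RR^p$, with $\eta_g$ close to $1/2$
\citep[see][with margin exponent zero]{Audibert2007}. No density of $\mu$
is assumed here. For clean data the validation step of
Theorem~\ref{theo:consistent} adds only $O(\sqrt{(\log n)/n})$, so the
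rate is attained without knowing $\beta$ or $p$.


\section{Functional data}
\label{sec:functional}

\subsection{Gaussian processes}
\label{sec:gauss}

Let $P$ be a centered Gaussian measure on $\HH$ with eigenvalues
$\lambda_1\geqslant\lambda_2\geqslant\ldots>0$, and let $x_j$ be the
coordinates of $x$ in its eigenbasis. Define $\rho_j\in(0,1)$ by
$1/\rho_j-\rho_j=t/(2\lambda_j)$. Then $\sum_j\rho_j<\infty$, and a
Gaussian integral in each coordinate shows that \eqref{eq:root} is solved
by
\begin{equation}
\label{eq:gauss}
  \varphi_P(x)^2=\prod_j\sqrt{1-\rho_j^2}\;
  \exp\Big(-\frac{\rho_j}{1+\rho_j}\,\frac{x_j^2}{\lambda_j}\Big)\;.
\end{equation}
So in this case the square of \eqref{eq:dist} is a regularized squared
Mahalanobis distance plus a determinant term. In $\RR^p$ the function
$(\pi t)^{-p/2}\varphi_P^2$ tends to the normal density. Taking $M=P$ in
Theorem~\ref{theo:diff} shows that for any absolutely continuous $N$ on
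$\RR^p$ the function $(\pi t)^{-p/2}\varphi_N^2$ tends to its ordinary
density, in measure on bounded sets.

In infinite dimensions the precise form of the regularization matters.
With $a_j=2\lambda_j/(t+2\lambda_j)$ and $u_j=x_j/\sqrt{\lambda_j}$, the
plain kernel average is
\[
  \int K(x,y)\,P(dy)=\prod_j\sqrt{1-a_j}\;\exp(-a_ju_j^2/2)\;,
\]
which looks much like \eqref{eq:gauss}. Let $P$ be the law of Brownian
motion in $L^2[0,1]$, so that $\lambda_j$ is of order $j^{-2}$. Let $P'$
have the same eigenfunctions and eigenvalues $(1+\gamma_j)\lambda_j$ with
$\gamma_j=j^{-3/4}$. The two laws are equivalent since
$\sum\gamma_j^2<\infty$. Yet
\begin{align*}
  2\log\frac{\int k_x\,dP'}{\int k_x\,dP}
  &=\sum_j\Big(\frac{\gamma_ja_j^2u_j^2}{1+\gamma_ja_j}
     -\log(1+\gamma_ja_j)\Big)\\
  &\leqslant\sum_j\gamma_ja_j^2(u_j^2-1)+\frac12\sum_j\gamma_j^2
     -\sum_j\gamma_ja_j(1-a_j)\;.
\end{align*}
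The series $\sum\gamma_j(u_j^2-1)$ converges almost surely and $a_j^2$
decreases in $j$, so by Abel summation the first sum is bounded in $t$.
The terms with $j$ of order $t^{-1/2}$ make the last sum at least of
order $t^{-1/8}$. The ratio of kernel averages therefore tends to zero,
and as $t\to0$ it assigns almost every curve of either class to $P$. The
ratio of the densities \eqref{eq:gauss} tends to $dP'/dP$.

\subsection{Affine invariance}
\label{sec:affine}

Our rules depend on the data through distances only. In infinite
dimensions one cannot ask for invariance under all invertible linear
maps, since these carry any finite list of linearly independent curves
into any other of the same length. The functional classifiers of
\cite{Hubert2017} have a different invariance. For curves
$x:[0,1]\to\RR^p$ they are unaffected by the maps
\begin{equation}
\label{eq:affine}
  x(s)\mapsto A(s)x(s)+b(s)
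\end{equation}
with nonsingular $A(s)$. As Theorem~\ref{theo:consistent} holds for every
separable metric, this invariance can be added.

Let $X$ take its values in $L^2([0,1];\RR^p)$. Set aside a fixed number
of training curves, and let $\Sigma(s)$ be a measurable affine
equivariant scatter matrix of their values at time $s$. We assume that it
is nonsingular for almost all $s$. If the laws of the $X(s)$ give no mass
to hyperplanes, the covariance matrix of $p+1$ curves will do. Put
\[
  d(x,y)^2=\int_0^1\Big(1-
  e^{-(x(s)-y(s))'\,\Sigma(s)^{-1}(x(s)-y(s))}\Big)\,ds\;.
\]
This metric does not change when \eqref{eq:affine} is applied to all
curves. The kernel $d^2$ is conditionally negative definite, so the
curves with metric $d$ embed isometrically in a separable Hilbert space
\citep{Schoenberg1938}. The embedding is continuous and injective on
$L^2$. It is thus a Borel isomorphism onto its image and preserves the
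Bayes risk. Conditionally on the curves set aside,
Theorems~\ref{theo:consistent} and~\ref{theo:risk} apply to the remaining
data. The resulting classifier is invariant under \eqref{eq:affine} and
strongly consistent. For multivariate data the same holds with the
Mahalanobis distance of a single matrix $\Sigma$.


\section{Conclusions}
\label{sec:conclusions}

Classification in distance space reduces each class to one number per
point. We have seen that this reduction need not cost anything in the
limit, whatever the shape of the classes and in any separable metric
space. The reason is a differentiation theorem in which each measure is
treated on its own. It holds where the theorem of Lebesgue and
Besicovitch fails, and where no monotone radial kernel can take the place
of balls.

Both of our densities rest on the same mechanism. The likelihood equation
makes the associated smoothing operator preserve the measure, so that no
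small set can dominate the neighborhoods. Convexity then transfers the
accuracy of this linear operator to the density itself. In Hilbert space
the operator is also positive semidefinite, which is what limits the
effect of outliers and mislabeled points independently of the dimension.

Some questions remain. Our convergence is in measure, and we do not know
whether it holds almost everywhere. We do not know whether the logarithm
in Theorem~\ref{theo:risk} is needed, or whether the density of
Section~\ref{sec:metric} can be computed efficiently. Finally, our
distances need a scale parameter and their level sets need not be convex.
For small samples from convex classes a global distance such as the
bagdistance may well do better, and we have not compared them
empirically.

\begin{thebibliography}{}

\bibitem[Altschuler et~al., 2017]{Altschuler2017}
Altschuler, J., Weed, J., and Rigollet, P. (2017).
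\newblock Near-linear time approximation algorithms for optimal transport
via Sinkhorn iteration.
\newblock {\em Advances in Neural Information Processing Systems}, 30.

\bibitem[Audibert and Tsybakov, 2007]{Audibert2007}
Audibert, J.-Y. and Tsybakov, A.~B. (2007).
\newblock Fast learning rates for plug-in classifiers.
\newblock {\em The Annals of Statistics}, 35:608--633.

\bibitem[Ba\'{\i}llo et~al., 2011]{Baillo2011}
Ba\'{\i}llo, A., Cuevas, A., and Cuesta-Albertos, J.~A. (2011).
\newblock Supervised classification for a family of Gaussian functional
models.
\newblock {\em Scandinavian Journal of Statistics}, 38:480--498.

\bibitem[Biau et~al., 2005]{Biau2005}
Biau, G., Bunea, F., and Wegkamp, M.~H. (2005).
\newblock Functional classification in Hilbert spaces.
\newblock {\em IEEE Transactions on Information Theory}, 51:2163--2172.

\bibitem[C\'erou and Guyader, 2006]{Cerou2006}
C\'erou, F. and Guyader, A. (2006).
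\newblock Nearest neighbor classification in infinite dimension.
\newblock {\em ESAIM Probability and Statistics}, 10:340--355.

\bibitem[Chazal et~al., 2011]{Chazal2011}
Chazal, F., Cohen-Steiner, D., and M\'erigot, Q. (2011).
\newblock Geometric inference for probability measures.
\newblock {\em Foundations of Computational Mathematics}, 11:733--751.

\bibitem[Csisz\'ar, 1974]{Csiszar1974}
Csisz\'ar, I. (1974).
\newblock On an extremum problem of information theory.
\newblock {\em Studia Scientiarum Mathematicarum Hungarica}, 9:57--71.

\bibitem[Dai et~al., 2017]{Dai2017}
Dai, X., M\"uller, H.-G., and Yao, F. (2017).
\newblock Optimal Bayes classifiers for functional data and density
ratios.
\newblock {\em Biometrika}, 104:545--560.

\bibitem[Delaigle and Hall, 2010]{Delaigle2010}
Delaigle, A. and Hall, P. (2010).
\newblock Defining probability density for a distribution of random
functions.
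\newblock {\em The Annals of Statistics}, 38:1171--1193.

\bibitem[de~Montricher et~al., 1975]{deMontricher1975}
de~Montricher, G.~F., Tapia, R.~A., and Thompson, J.~R. (1975).
\newblock Nonparametric maximum likelihood estimation of probability
densities by penalty function methods.
\newblock {\em The Annals of Statistics}, 3:1329--1348.

\bibitem[Dutta et~al., 2016]{Dutta2016}
Dutta, S., Sarkar, S., and Ghosh, A.~K. (2016).
\newblock Multi-scale classification using localized spatial depth.
\newblock {\em Journal of Machine Learning Research}, 17.
arXiv:1504.03804.

\bibitem[Feydy et~al., 2019]{Feydy2019}
Feydy, J., S\'ejourn\'e, T., Vialard, F.-X., Amari, S., Trouv\'e, A., and
Peyr\'e, G. (2019).
\newblock Interpolating between optimal transport and MMD using Sinkhorn
divergences.
\newblock {\em Proceedings of Machine Learning Research}, 89:2681--2690.

\bibitem[Ghosh and Chaudhuri, 2005]{Ghosh2005}
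Ghosh, A.~K. and Chaudhuri, P. (2005).
\newblock On maximum depth and related classifiers.
\newblock {\em Scandinavian Journal of Statistics}, 32:327--350.

\bibitem[Good and Gaskins, 1971]{Good1971}
Good, I.~J. and Gaskins, R.~A. (1971).
\newblock Nonparametric roughness penalties for probability densities.
\newblock {\em Biometrika}, 58:255--277.

\bibitem[Gy\"orfi and Weiss, 2021]{Gyorfi2021}
Gy\"orfi, L. and Weiss, R. (2021).
\newblock Universal consistency and rates of convergence of multiclass
prototype algorithms in metric spaces.
\newblock {\em Journal of Machine Learning Research}, 22(151):1--25.

\bibitem[Hanneke et~al., 2021]{Hanneke2021}
Hanneke, S., Kontorovich, A., Sabato, S., and Weiss, R. (2021).
\newblock Universal Bayes consistency in metric spaces.
\newblock {\em The Annals of Statistics}, 49:2129--2150.

\bibitem[Hubert et~al., 2017]{Hubert2017}
Hubert, M., Rousseeuw, P.~J., and Segaert, P. (2017).
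\newblock Multivariate and functional classification using depth and
distance.
\newblock {\em Advances in Data Analysis and Classification},
11:445--466.

\bibitem[Kat\v{e}tov, 1988]{Katetov1988}
Kat\v{e}tov, M. (1988).
\newblock On universal metric spaces.
\newblock In {\em General Topology and its Relations to Modern Analysis
and Algebra VI}, pages 323--330. Heldermann, Berlin.

\bibitem[Kiefer and Wolfowitz, 1956]{Kiefer1956}
Kiefer, J. and Wolfowitz, J. (1956).
\newblock Consistency of the maximum likelihood estimator in the presence
of infinitely many incidental parameters.
\newblock {\em The Annals of Mathematical Statistics}, 27:887--906.

\bibitem[Klonias, 1984]{Klonias1984}
Klonias, V.~K. (1984).
\newblock On a class of nonparametric density and regression estimators.
\newblock {\em The Annals of Statistics}, 12:1263--1284.

\bibitem[Knight et~al., 2014]{Knight2014}
Knight, P.~A., Ruiz, D., and U\c{c}ar, B. (2014).
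\newblock A symmetry preserving algorithm for matrix scaling.
\newblock {\em SIAM Journal on Matrix Analysis and Applications},
35:931--955.

\bibitem[Kozdoba et~al., 2024]{Kozdoba2024}
Kozdoba, M., Perets, B., and Mannor, S. (2024).
\newblock Sobolev space regularised pre density models.
\newblock In {\em Proceedings of the 41st International Conference on
Machine Learning}.

\bibitem[Kumari and Pestov, 2024]{Kumari2024}
Kumari, S. and Pestov, V.~G. (2024).
\newblock Universal consistency of the $k$-NN rule in metric spaces and
Nagata dimension. II.
\newblock {\em ESAIM Probability and Statistics}, 28. arXiv:2305.17282.

\bibitem[Landa and Cheng, 2023]{Landa2023}
Landa, B. and Cheng, X. (2023).
\newblock Robust inference of manifold density and geometry by doubly
stochastic scaling.
\newblock {\em SIAM Journal on Mathematics of Data Science}, 5:589--614.

\bibitem[Lavenant et~al., 2024]{Lavenant2024}
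Lavenant, H., Luckhardt, J., Mordant, G., Schmitzer, B., and Tamanini, L.
(2024).
\newblock The Riemannian geometry of Sinkhorn divergences.
\newblock arXiv:2405.04987.

\bibitem[Ledoux and Talagrand, 1991]{Ledoux1991}
Ledoux, M. and Talagrand, M. (1991).
\newblock {\em Probability in Banach Spaces}.
\newblock Springer, Berlin.

\bibitem[Li et~al., 2012]{Li2012}
Li, J., Cuesta-Albertos, J.~A., and Liu, R.~Y. (2012).
\newblock DD-classifier: nonparametric classification procedure based on
DD-plot.
\newblock {\em Journal of the American Statistical Association},
107:737--753.

\bibitem[Lindsay, 1983]{Lindsay1983}
Lindsay, B.~G. (1983).
\newblock The geometry of mixture likelihoods: a general theory.
\newblock {\em The Annals of Statistics}, 11:86--94.

\bibitem[Liu, 1990]{Liu1990}
Liu, R.~Y. (1990).
\newblock On a notion of data depth based on random simplices.
\newblock {\em The Annals of Statistics}, 18:405--414.

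\bibitem[Nagy, 2021]{Nagy2021}
Nagy, S. (2021).
\newblock Halfspace depth does not characterize probability
distributions.
\newblock {\em Statistical Papers}, 62:1135--1139.

\bibitem[Pokotylo and Mosler, 2019]{Pokotylo2019}
Pokotylo, O. and Mosler, K. (2019).
\newblock Classification with the pot-pot plot.
\newblock {\em Statistical Papers}, 60:903--931.

\bibitem[Preiss, 1981]{Preiss1981}
Preiss, D. (1981).
\newblock Gaussian measures and the density theorem.
\newblock {\em Commentationes Mathematicae Universitatis Carolinae},
22:181--193.

\bibitem[Preiss, 1983]{Preiss1983}
Preiss, D. (1983).
\newblock Dimension of metrics and differentiation of measures.
\newblock In {\em General Topology and its Relations to Modern Analysis
and Algebra V}, pages 565--568. Heldermann, Berlin.

\bibitem[Preiss et~al., 2021]{Preiss2021}
Preiss, D., Riss, E., and Ti\v{s}er, J. (2021).
\newblock A set of positive Gaussian measure with uniformly zero density
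everywhere.
\newblock {\em Journal of the European Mathematical Society},
23:2439--2466.

\bibitem[Schoenberg, 1938]{Schoenberg1938}
Schoenberg, I.~J. (1938).
\newblock Metric spaces and positive definite functions.
\newblock {\em Transactions of the American Mathematical Society},
44:522--536.

\bibitem[Sinkhorn, 1964]{Sinkhorn1964}
Sinkhorn, R. (1964).
\newblock A relationship between arbitrary positive matrices and doubly
stochastic matrices.
\newblock {\em The Annals of Mathematical Statistics}, 35:876--879.

\bibitem[Stone, 1977]{Stone1977}
Stone, C.~J. (1977).
\newblock Consistent nonparametric regression.
\newblock {\em The Annals of Statistics}, 5:595--620.

\bibitem[Wang et~al., 2026]{Wang2026}
Wang, Z., Yu, J., Zhang, F., Zhang, X., and Zhao, S. (2026).
\newblock The Lebesgue differentiation theorem in infinite dimensions.
\newblock arXiv:2612.15441.

\end{thebibliography}

\end{document}
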